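\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\SI}{\mathcal{SI}}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\spn}{span}

\title{Chains of closed subideals of $\mathcal L(X)$ for classical Banach spaces}
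\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tylli and Wirzenius found infinite direct sums $X$ of different $\ell^p$-spaces for which $\mathcal L(X)$ has a decreasing chain $(\mathcal M_n)$ of closed subalgebras, where $\mathcal M_n$ is an $(n+1)$-subideal but not an $n$-subideal. We show that a separable infinite-dimensional $L^p(\mu)$-space or $C(K)$-space admits such a chain if and only if it is not isomorphic to $\ell^p$ or $c_0$. In that case there are $2^{\mathfrak c}$ chains with pairwise non-isomorphic members. In particular, $\mathcal L(C[0,1])$ and $\mathcal L(C(\omega^\omega))$ have exactly $2^{\mathfrak c}$ closed ideals. We characterize the Banach algebras whose hierarchy of closed $n$-subideals terminates. We also obtain chains of compact operators on a subspace of $c_0$, and of Dunford--Pettis operators on $L^1$. The results answer two questions of Tylli and Wirzenius and one of Nasseri.
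\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a real or complex Banach algebra and let $n\in\N$. A closed subalgebra $\cM\subset\cA$ is a \emph{closed $n$-subideal} of $\cA$ if there are closed subalgebras
\begin{equation}\label{def}
\cM=\cJ_n\subset\cJ_{n-1}\subset\cdots\subset\cJ_0=\cA
\end{equation}
such that each $\cJ_k$ is an ideal of $\cJ_{k-1}$. The class of these subalgebras is denoted by $\SI_n(\cA)$. By a \emph{strict chain} in $\cA$ we mean a sequence $(\cM_n)_{n\ge0}$ of closed subalgebras such that $\cM_0$ is an ideal of $\cA$ and, for every $n\in\N$,
\[
\cM_n\text{ is an ideal of }\cM_{n-1}\quad\text{and}\quad\cM_n\in\SI_{n+1}(\cA)\setminus\SI_n(\cA).
\]

The notion of an $n$-subideal of a Banach algebra is due to Shulman and Turovskii \cite{ST14}. Tylli and Wirzenius \cite{TW25} studied it for the algebra $\cL(X)$ of bounded operators on a Banach space $X$. Their main result \cite[Theorem 4.8]{TW25} gives a strict chain for spaces such as $X=(\bigoplus_j\ell^{p_j})_{c_0}$, where $(p_j)$ is strictly increasing. They had earlier found closed $2$-subideals that are not ideals for many classical spaces, see \cite[Section 1]{TW25}. We know of no earlier strict chain for an $L^p$-space or a $C(K)$-space.

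In Section \ref{powers} we relate subideals to powers of ideals. For every Banach algebra, the classes $\SI_n(\cA)$ stabilize if and only if the closed powers of all closed ideals stabilize at a common step. For $\cL(Y\oplus Y)$ the two steps coincide (Theorem \ref{depth}). It follows that the hierarchy has length exactly $k$ for a sum of $k$ different $\ell^p$-spaces, which answers the last Problem of \cite[Section 5]{TW25} in the negative.

Section \ref{classical} contains the main result. Theorem \ref{main} states that $\cL(X)$ has $2^{\fc}$ strict chains, with pairwise non-isomorphic members, whenever $X$ contains a complemented copy of $C(\omega^\omega)$ or of $L^p(0,1)$, where $1\le p<\infty$ and $p\ne2$. For the separable $L^p(\mu)$-spaces and $C(K)$-spaces both the list of spaces and the number of chains are optimal (Corollary \ref{dichotomy}).

The theorem also yields $2^{\fc}$ closed ideals. For $1<p<\infty$ this count is due to Johnson and Schechtman \cite{JS21}. Johnson, Pisier and Schechtman \cite{JPS20} obtained a continuum of closed ideals for $L^1$ and $C[0,1]$. Acuaviva has announced $2^{\fc}$ closed ideals for $L^1$, in connection with work on biased product measures, as reported in \cite[Section 1]{N26}. We use such measures too, and claim no priority for that count. For $C[0,1]$ and $C(\omega^\omega)$ the count appears to be new.

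In Section \ref{special} we place strict chains inside prescribed ideals. Nasseri \cite{N26} showed that the ideal of Dunford--Pettis operators on $L^1$ differs from its closed square, and left open whether the higher closed powers are distinct. Theorem \ref{DP} proves that they are. Theorem \ref{compact} gives a strict chain of compact operators on a subspace of $c_0$. The compact $n$-subideals of \cite[Theorem 4.12]{TW25} are constructed separately for each $n$ and do not form a chain. Finally, Section \ref{conclude} determines the optimal exponent in Andrunakievich's lemma for closed $n$-subideals, which settles another Problem from \cite[Section 5]{TW25}.

Unexplained terminology is as in \cite{LT77} and \cite{AK06}. We write $X\approx Y$ for isomorphic Banach spaces, $\cK(X)$ for the compact operators, $\fc=2^{\aleph_0}$ and $C(\omega^\omega)=C([0,\omega^\omega])$. The closed ideal generated by a set $M$ is denoted by $\langle M\rangle$.

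\section{Closed $n$-subideals and powers of closed ideals}\label{powers}

For a closed ideal $\cI$ of $\cA$ let
\[
\cI^{[n]}=\overline{\spn}\{a_1\cdots a_n:a_1,\ldots,a_n\in\cI\}.
\]
If $\cI^{[n]}=\cI^{[n+1]}$, then $\cI^{[n]}=\cI^{[k]}$ for all $k>n$. Likewise, $\SI_n(\cA)=\SI_{n+1}(\cA)$ implies that $\SI_n(\cA)=\SI_k(\cA)$ for all $k>n$. With the convention $\inf\emptyset=\infty$, put
\begin{align*}
\delta(\cA)&=\inf\{n\in\N:\SI_n(\cA)=\SI_{n+1}(\cA)\},\\
\pi(\cA)&=\inf\{n\in\N:\cI^{[n]}=\cI^{[n+1]}\text{ for all closed ideals }\cI\subset\cA\}.
\end{align*}

Parts (i) and (iii) of the next lemma are versions of \cite[Lemma 4.6 and Proposition 5.3]{TW25}. Part (ii) iterates Andrunakievich's argument from ring theory, where subideals are called accessible subrings, see \cite{AS13}.

\begin{lemma}\label{basic}
Let $\cM$ be a closed subalgebra of $\cA$.
\begin{enumerate}
\item[(i)] If $\cM\in\SI_n(\cA)$, then $ax_1\cdots x_n\in\cM$ for $a\in\cA$ and $x_1,\ldots,x_n\in\cM$.
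\item[(ii)] If $\cM\in\SI_n(\cA)$, then $\langle\cM\rangle^{[2^n-1]}\subset\cM$.
\item[(iii)] If $\cI^{[n]}\subset\cM\subset\cI$ for a closed ideal $\cI$, then $\cM\in\SI_n(\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the notation of \eqref{def}, induction gives $ax_1\cdots x_k\in\cJ_k$.

(ii) Put $\cI=\langle\cM\rangle\subset\cJ_1$, and suppose that $\cI^{[d]}\subset\cJ_k$, where $k<n$. Since $\cI^{[d]}$ is an ideal of $\cA$, we get
\[
\cI^{[2d+1]}\subset\overline{\spn}\,(\cI^{[d]}\cM\cI^{[d]})\subset\overline{\spn}\,(\cJ_k\cJ_{k+1}\cJ_k)\subset\cJ_{k+1}.
\]
Thus $\cI^{[2^k-1]}\subset\cJ_k$ for all $k\le n$.

(iii) The closed subalgebras $\cJ_k=\overline{\cM+\cI^{[k]}}$ satisfy $\cJ_1=\cI$ and $\cJ_n=\cM$. Both $\cM\cI^{[k]}$ and $\cI^{[k]}\cM$ lie in $\cI^{[k+1]}$, so $\cJ_{k+1}$ is an ideal of $\cJ_k$.
\end{proof}

The following construction modifies the $2\times2$ matrix argument of \cite[Theorems 4.5 and 4.8]{TW25}. It uses a whole corner of an ideal in place of an algebra generated by selected operators.

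\begin{proposition}\label{lift}
Let $X=Y\oplus Y\oplus Z$, where $Z=\{0\}$ is allowed. Let $P$ be the projection onto the first summand, and identify $\cL(Y)$ with $P\cL(X)P$. Given a closed ideal $\cI$ of $\cL(Y)$, let $\cJ$ be the closed ideal of $\cL(X)$ that it generates, and put
\[
\cM_n=\overline{\cI+\cJ^{[n+1]}},\qquad n\ge0.
\]
Then $P\cJ^{[k]}P=\cI^{[k]}$ for all $k$, and $\langle\cM_n\rangle=\cM_0=\cJ$. Moreover, if $\cI^{[n]}\ne\cI^{[n+1]}$, then $\cM_n\in\SI_{n+1}(\cL(X))\setminus\SI_n(\cL(X))$. If the closed powers of $\cI$ are all distinct, then $(\cM_n)$ is a strict chain.
\end{proposition}

\begin{proof}
For $S_i\in\cI$ and $A_i\in\cL(X)$ we have
\[
PA_0S_1A_1\cdots S_kA_kP=(PA_0P)S_1(PA_1P)\cdots S_k(PA_kP),
\]
whence $P\cJ^{[k]}P=\cI^{[k]}$. Since $\cI\subset\cM_n\subset\cJ$, we have $\langle\cM_n\rangle=\cJ$. As in Lemma \ref{basic}.(iii), $\cM_n$ is an ideal of $\cM_{n-1}$, so it is an $(n+1)$-subideal.

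Let $U(y_1,y_2,z)=(0,y_1,0)$ and $V(y_1,y_2,z)=(y_2,0,0)$, so that $PU=0$ and $VU=P$. Suppose that $\cM_n\in\SI_n(\cL(X))$, and let $S\in\cI^{[n]}$. Lemma \ref{basic}.(i) gives $US\in\cM_n$. Hence
\[
US=(I_X-P)US\in(I_X-P)\cM_n\subset\cJ^{[n+1]},
\]
and $S=PVUSP\in\cI^{[n+1]}$. Thus $\cI^{[n]}=\cI^{[n+1]}$.
\end{proof}

We will use Razmyslov's form \cite{Ra74} of the Nagata--Higman theorem: if an algebra over a field of characteristic zero satisfies $x^k=0$ for all $x$, then every product of $k^2$ elements vanishes.

\begin{theorem}\label{depth}
Every Banach algebra $\cA$ satisfies
\[
\delta(\cA)\le\pi(\cA)\le(2\delta(\cA)+1)^2.
\]
If $X\approx Y\oplus Y$ for some Banach space $Y$, then $\delta(\cL(X))=\pi(\cL(X))$.
\end{theorem}

\begin{proof}
Suppose that $n=\pi(\cA)<\infty$. Let $\cM\in\SI_{n+1}(\cA)$ and $\cI=\langle\cM\rangle$. By Lemma \ref{basic}.(ii) we have $\cI^{[n]}=\cI^{[2^{n+1}-1]}\subset\cM\subset\cI$, so $\cM\in\SI_n(\cA)$ by part (iii).

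Suppose next that $d=\delta(\cA)<\infty$, and put $N=(2d+1)^2+1$. Let $\cI$ be a closed ideal and $x\in\cI$. The subalgebra
\[
\cM=\spn\{x^{2j}:j\in\N\}+\cI^{[N]}
\]
is closed, being a finite-dimensional extension of $\cI^{[N]}$. By Lemma \ref{basic} it belongs to $\SI_N(\cA)=\SI_d(\cA)$, and hence $x^{2d+1}=x(x^2)^d\in\cM$. The non-zero powers of a nilpotent element are linearly independent, so $x^{2d+1}\in\cI^{[N]}$. Razmyslov's theorem, applied to $\cI/\cI^{[N]}$, now yields $\cI^{[N-1]}=\cI^{[N]}$.

Finally let $X=Y\oplus Y$, and keep the notation of Proposition \ref{lift}. Since $I_X=P+UPV$, each closed ideal $\cJ$ of $\cL(X)$ is generated by $\cI=P\cJ P$. Similarly $\cJ^{[k]}$ is generated by $P\cJ^{[k]}P=\cI^{[k]}$. Thus $\cJ^{[n]}\ne\cJ^{[n+1]}$ implies $\cI^{[n]}\ne\cI^{[n+1]}$, and then $\delta(\cL(X))>n$.
\end{proof}

\begin{corollary}\label{finite}
(i) If $X$ is the direct sum of $k$ different spaces from $\{\ell^p:1\le p<\infty\}\cup\{c_0\}$, then $\delta(\cL(X))=k$.

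(ii) $\delta(\cL(\ell^\infty))=2$.
\end{corollary}

\begin{proof}
(i) The lower bound is \cite[Theorem 4.7]{TW25}. Let $P_1,\ldots,P_k$ be the projections onto the summands, and let $\cI$ be a non-zero closed ideal. All its closed powers contain $\cK(X)$. If $P_j\notin\cI$, then $P_j\cI P_j$ is a proper closed ideal of $\cL(P_jX)$, so it consists of compact operators. A product of $k$ members of $\cI$ is a sum of terms $P_{j_0}T_1P_{j_1}\cdots T_kP_{j_k}$ with $T_i\in\cI$. If some $P_{j_i}\in\cI$, the term belongs to $\cI^{[k+1]}$. Otherwise it is compact, because two of the indices coincide. Hence $\pi(\cL(X))\le k$.

(ii) The identity of $\ell^\infty$ factors through every operator on $\ell^\infty$ that is not weakly compact, see \cite[Section 5.5]{AK06}. By the Dunford--Pettis property, $\cI^{[2]}=\cK(\ell^\infty)=\cI^{[3]}$ for every non-zero proper closed ideal $\cI$. Since $\ell^\infty$ has weakly compact operators that are not compact, $\pi(\cL(\ell^\infty))=2$.
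\end{proof}

\section{Strict chains for $L^p$-spaces and $C(K)$-spaces}\label{classical}

By Proposition \ref{lift} we should look for closed ideals whose closed powers are all distinct. The strictly singular operators, which are used in \cite[Theorem 4.8]{TW25}, do not serve here: on $L^p$ and on $C(K)$ the product of two of them is compact.

\begin{theorem}\label{main}
Suppose that $X$ has a complemented subspace isomorphic to $C(\omega^\omega)$, or to $L^p(0,1)$ for some $1\le p<\infty$ with $p\ne2$. Then $\cL(X)$ contains a family of strict chains $(\cM^\lambda_n)_{n\ge0}$, indexed by a set of cardinality $2^{\fc}$, such that:
\begin{enumerate}
\item[(i)] the closed powers of each ideal $\cM_0^\lambda$ are all distinct;
\item[(ii)] the Banach algebras $\cM^\lambda_n$ and $\cM^\mu_k$ are non-isomorphic whenever $(\lambda,n)\ne(\mu,k)$.
\end{enumerate}
\end{theorem}

The three types of spaces require different operators, but the same criterion applies to all of them. Almost disjoint families were used in this way in \cite{JS21}, and separating functionals in \cite{FSZ21}. Condition (c) is the additional requirement that controls the powers.

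Consider operators $T_\alpha\in\cL(Y)$ for $\alpha\subset\N$, and functionals $\phi_{r,n}\in\cL(Y)^*$ of norm at most $1$ for $1\le n<r$. In this section $W$ always denotes a product
\begin{equation}\label{W}
W=A_0T_{\alpha_1}A_1\cdots T_{\alpha_N}A_N,\qquad A_i\in\cL(Y).
\end{equation}
We call the system \emph{admissible} if the following hold for every fixed $n$:
\begin{enumerate}
\item[(a)] $\phi_{r,n}(T_\alpha^n)\to1$ as $r\to\infty$ with $r\in\alpha$;
\item[(b)] if $N=1$, then $\phi_{r,n}(W)\to0$ as $r\to\infty$ with $r\notin\alpha_1$;
\item[(c)] if $N=2n+1$, then $\phi_{r,n}(W)\to0$ as $r\to\infty$.
\end{enumerate}

\begin{lemma}\label{criterion}
If $Y$ has an admissible system, then $\cL(Y)$ has $2^{\fc}$ closed ideals, each of which has pairwise distinct closed powers.
\end{lemma}

\begin{proof}
Let $\mathfrak C$ be a family of $\fc$ infinite subsets of $\N$ with finite pairwise intersections. For $\emptyset\ne\lambda\subset\mathfrak C$ put $\cI_\lambda=\langle\{T_\alpha:\alpha\in\lambda\}\rangle$. For $\alpha\in\mathfrak C$, let $\psi_{\alpha,n}$ be the weak$^*$ limit of $(\phi_{r,n})_r$ along a free ultrafilter that contains $\alpha$. Then $\psi_{\alpha,n}(T_\alpha^n)=1$ by (a).

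By (b), $\psi_{\alpha,1}$ vanishes on $\cI_\lambda$ if $\alpha\notin\lambda$, so the ideals are distinct. By (c), $\psi_{\alpha,n}$ vanishes on $\cI_\lambda^{[2n+1]}$. Taking $\alpha\in\lambda$, we get $\cI_\lambda^{[n]}\ne\cI_\lambda^{[2n+1]}$, and therefore $\cI_\lambda^{[n]}\ne\cI_\lambda^{[n+1]}$.
\end{proof}

We fix a free ultrafilter $\cV$ on $\N$ and the integers
\[
m_1=4,\qquad m_{r+1}=m_r^{r+2},\qquad L_r=m_{r-1}^r\quad(r\ge2).
\]
Then $L_r/m_r\to0$, and $m_r^n/m_{r+1}\to0$ for each $n$. Given $r$ and the product \eqref{W}, put $\bar m=m_{r+1}$ if $r\notin\alpha_1\cup\cdots\cup\alpha_N$, and $\bar m=m_r$ otherwise. Thus $m_s\ge\bar m$ whenever $s\ge r$ belongs to some $\alpha_i$.

We begin with $p>2$. Rosenthal \cite{R70} proved that for any weights $0<w_i\le1$ the sequence space normed by $\max\{\|(x_i)\|_{\ell^p},\|(w_ix_i)\|_{\ell^2}\}$ is isomorphic to a complemented subspace of $L^p(0,1)$. Operators that change the weights also underlie \cite{JS21}.

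\begin{proposition}\label{Lp}
If $2<p<\infty$, then some complemented subspace of $L^p(0,1)$ has an admissible system.
\end{proposition}

\begin{proof}
Let $Y$ be the Rosenthal space with unit vectors $e_{r,j,i}$, where $r,i\in\N$ and $0\le j\le r$, and with the norm
\[
\|x\|=\max\{\|x\|_{\ell^p},|x|\},\qquad |x|^2=\sum_{r,j,i}m_r^{-2(j+1)}|x_{r,j,i}|^2.
\]
Define contractions by $T_\alpha e_{r,j,i}=e_{r,j+1,i}$ if $r\in\alpha$ and $j<r$, and $T_\alpha e_{r,j,i}=0$ otherwise. For fixed $n<r$ put
\[
\phi_{r,n}(A)=\lim_{i\to\cV}\langle e_{r,n,i}^*,Ae_{r,0,i}\rangle,\qquad\nu(A)=\lim_{i\to\cV}|Ae_{r,0,i}|.
\]
Then $\|\phi_{r,n}\|\le1$ and (a) holds. Also $\nu(I_Y)=1/m_r$ and $|\phi_{r,n}(A)|\le m_r^{n+1}\nu(A)$.

We claim that
\begin{equation}\label{nuLp}
\nu(BA)\le\|B\|\nu(A),\qquad A,B\in\cL(Y).
\end{equation}
The sequence $(Ae_{r,0,i})_i$ is weakly null. Choose a subsequence $(y_i)$ with $|y_i|\to\nu(A)$ and $|By_i|\to\nu(BA)$, such that $(y_i)$ and $(By_i)$ are summable perturbations of disjointly supported sequences. Since $p>2$,
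\[
k^{-1/2}\Big\|\sum_{i\le k}y_i\Big\|\to\nu(A),\qquad k^{-1/2}\Big\|\sum_{i\le k}By_i\Big\|\to\nu(BA),
\]
and \eqref{nuLp} follows.

Let $P_r$ be the projection onto the coordinates whose first index is less than $r$. Then $\|P_rx\|\le L_r|x|$, so \eqref{nuLp} gives
\[
|\phi_{r,n}(BP_rA)|\le\|B\|L_r\nu(A)\le\|A\|\|B\|L_r/m_r.
\]
Suppose that $\|A_i\|\le1$ in \eqref{W}. Replacing each $T_{\alpha_i}$ by $T_{\alpha_i}(I_Y-P_r)$ then changes $\phi_{r,n}(W)$ by at most $NL_r/m_r$. Since $|T_{\alpha_i}(I_Y-P_r)x|\le|x|/\bar m$, repeated use of \eqref{nuLp} yields
\[
|\phi_{r,n}(W)|\le NL_r/m_r+m_r^n\bar m^{-N}.
\]
This proves (b) and (c).
\end{proof}

For $C(\omega^\omega)$ we cut a tree into layers of different heights. The main estimate is of Szlenk index type: a change of a measure is paid for by moving its mass up the tree.

\begin{proposition}\label{CK}
The space $C(\omega^\omega)$ has an admissible system.
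\end{proposition}

\begin{proof}
Let $F$ be the set of triples $u=(r,j,t)$, where $r\in\N$, $0\le j\le r$, and $t$ is a non-empty finite sequence of positive integers. Write $|t|$ for its length and $t|i$ for its initial segments, and put $l(u)=m_r^{j+1}$. Define $v\preceq u$ if
\[
v=(r,j,t|i)\quad\text{for some }i\le|t|\text{ with }\lceil i/l(u)\rceil=\lceil|t|/l(u)\rceil.
\]
For fixed $(r,j)$ this cuts the tree of sequences into layers of $m_r^{j+1}$ levels. Let $e_v$ be the indicator function of $\{u:u\succeq v\}$, and let $Y$ be the closed span of these functions in $\ell^\infty(F)$.

Give $F$ the weakest topology that makes all $e_v$ continuous. It is a countable disjoint union of trees, each homeomorphic to an ordinal interval $[0,\omega^{l-1}]$, and the finite numbers $l$ are unbounded. Hence $Y=C_0(F)\approx C(\omega^\omega)$ by \cite{BP60}. Moreover, $Y^*=\ell^1(F)$, with the point evaluations $\sigma_u$ as unit vectors.

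Adjoin a symbol $\ast$ with $\ast\prec u$ for all $u\in F$, and put $\sigma_\ast=0$. If $u^-$ is the immediate predecessor of $u$, then the functionals $e_u^*=\sigma_u-\sigma_{u^-}$ are biorthogonal to the $e_v$, and $\sigma_u=\sum_{v\in F,\,v\preceq u}e_v^*$. Put
\[
w(u)=\frac{\#\{v\in F:v\preceq u\}}{l(u)}\in(0,1],\qquad w(\ast)=0,
\]
and define $\Phi(\sum_uc_u\sigma_u)=\sum_u|c_u|w(u)$. Then $\Phi$ is a seminorm on $Y^*$ with $\Phi\le\|\cdot\|$.

Let $T_\alpha e_{r,j,t}=m_r^{-1}e_{r,j+1,t}$ if $r\in\alpha$ and $j<r$, and let $T_\alpha e_{r,j,t}=0$ otherwise. One layer for $(r,j+1)$ consists of $m_r$ layers for $(r,j)$. Thus $\sigma_u\circ T_\alpha$ is either zero or $m_r^{-1}$ times a sum of at most $m_r$ point evaluations. Consequently $T_\alpha$ extends to a contraction on $Y$.

Fix $n<r$, and let $T=T_{\alpha_i}$ be one of the factors in \eqref{W}. We first check that
\begin{equation}\label{segment}
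\|T^*(\sigma_u-\sigma_v)\|\le2L_r(w(u)-w(v))+3/\bar m\qquad\text{for }v\prec u.
\end{equation}
We may assume that $u=(s,j+1,t)$ with $s\in\alpha_i$, as otherwise the left side vanishes. If $s<r$, the left side is at most $2$, while $w(u)-w(v)\ge1/L_r$. Suppose that $s\ge r$. Then $\sigma_u-\sigma_v$ is a sum of $d=(w(u)-w(v))m_s^{j+2}$ consecutive coordinate functionals along a branch. The corresponding nodes meet at most $d/m_s^{j+1}+2$ layers for $(s,j)$. The first of these layers contributes at most $2$ to $m_s\|T^*(\sigma_u-\sigma_v)\|$, and each of the others contributes $1$. So the left side of \eqref{segment} is at most $w(u)-w(v)+3/m_s$, as required.

\smallskip
\emph{Claim.} If $f\in Y^*$ and $(g_k)\subset Y^*$ is weak$^*$-null, then
\begin{equation}\label{claim}
\lim_{\cV}\|T^*g_k\|\le2L_r\Big(\lim_{\cV}\Phi(f+g_k)-\Phi(f)\Big)+\frac3{\bar m}\lim_{\cV}\|g_k\|.
\end{equation}

By continuity we may assume that $f$ is supported by a finite set $G\subset F$ which contains all predecessors in $F$ of its elements. Let $\rho(u)$ be the largest element of $G\cup\{\ast\}$ with $\rho(u)\preceq u$. The finite-rank operator $Qx=\sum_{v\in G}e_v^*(x)e_v$ satisfies $Q^*\sigma_u=\sigma_{\rho(u)}$, and $\|Q^*g_k\|\to0$. Write $g_k=\sum_uc_u\sigma_u$ and
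\[
g_k'=g_k-Q^*g_k=\sum_{u\notin G}c_u(\sigma_u-\sigma_{\rho(u)}).
\]
Splitting $f+g_k'$ into its parts on $G$ and off $G$, we obtain
\[
\Phi(f+g_k')\ge\Phi(f)+\sum_{u\notin G}|c_u|\big(w(u)-w(\rho(u))\big).
\]
Now \eqref{segment} gives $\|T^*g_k'\|\le2L_r(\Phi(f+g_k')-\Phi(f))+3\|g_k\|/\bar m$, which proves the Claim.

\smallskip
Put $h=m_r^{n+1}$. For $t\in\N^h$ and $1\le i\le h$, let $x_i=e_{r,0,t|i}$ and $f_i=e^*_{r,n,t|i}$. Then $\|\sum_ix_i\|=m_r$ and $\sum_if_i=\sigma_{(r,n,t)}$. Let $\Lim$ stand for the iterated limit $\lim_{t_1\to\cV}\cdots\lim_{t_h\to\cV}$, and define
\[
\phi_{r,n}(A)=\frac1{m_r}\Lim\Big\langle\sum_if_i,A\sum_ix_i\Big\rangle,\qquad\nu(A)=\sum_{i=1}^h\Lim\|A^*f_i\|.
\]
We have $\|\phi_{r,n}\|\le1$, and $\phi_{r,n}(T_\alpha^n)=h/m_r^{n+1}=1$ for $r\in\alpha$. This is (a).

If $t_i\to\infty$ while $t_1,\ldots,t_{i-1}$ are fixed, then $x_i\to0$ weakly and $f_i\to0$ weak$^*$. Hence $\Lim\langle f_{i'},Ax_i\rangle=0$ for $i\ne i'$, so that
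\[
|\phi_{r,n}(A)|\le\nu(A)/m_r.
\]
Clearly $\nu(A)\le2h\|A\|$ and $\nu(AB)\le\nu(A)\|B\|$. Apply \eqref{claim} in the variable $t_i$, with $f=A^*(f_1+\cdots+f_{i-1})$ and $g_{t_i}=A^*f_i$. Take the remaining limits and sum over $i$. The $\Phi$-terms telescope to $\Lim\Phi(A^*\sigma_{(r,n,t)})\le\|A\|$, whence
\[
\nu(AT)\le2L_r\|A\|+3\nu(A)/\bar m.
\]
If $\|A_i\|\le1$ in \eqref{W}, then iteration from left to right gives
\[
|\phi_{r,n}(W)|\le2NL_r/m_r+2m_r^n(3/\bar m)^N.
\]
Conditions (b) and (c) follow.
\end{proof}

On $L^1$ we use convolutions by biased coins. The truncation below, which makes an operator bounded on $L^2$, is similar to a step in \cite[Section 3]{JPS20}.

\begin{proposition}\label{L1}
The space $L^1(0,1)$ has an admissible system.
\end{proposition}

\begin{proof}
We work on the group $\{-1,1\}^{\N}$ with its Haar measure, and write $C_\mu$ for convolution by $\mu$. Split $\N$ into consecutive blocks $B_r$ of sizes
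\[
M_r=m_r^rd_r,\qquad\text{where }d_r=2^{M_1+\cdots+M_{r-1}}.
\]
Let $\mu_\alpha$ be the product probability under which each coordinate in $B_r$ has mean $1/m_r$ if $r\in\alpha$, and mean $0$ otherwise. Put $T_\alpha=C_{\mu_\alpha}$.

If a function $h$ depends only on the first $k$ coordinates, then $C_h$ has finite rank, and
\[
\tr(AC_h)=\sum_{u,v\in\{-1,1\}^k}h(uv)\int_{[v]}A1_{[u]},
\]
where $[u]$ is the cylinder determined by $u$. Put $\xi_r(z)=M_r^{-1}\sum_{i\in B_r}z_i$. Let $h_{r,n}$ be the indicator function of $\{\xi_r\ge m_r^{-n}/2\}$, and define $\phi_{r,n}(A)=\tr(AC_{h_{r,n}})$. The formula shows that $\|\phi_{r,n}\|\le1$, and that for $A\ge0$
\begin{equation}\label{pos}
0\le\phi_{r,n}(A)\le\min\big\{\|A1\|_1,\ 4m_r^{2n}\tr(AC_{\xi_r^2})\big\}.
\end{equation}
If $r\in\alpha$, then $\xi_r$ has mean $m_r^{-n}$ and variance at most $1/M_r$ under $\mu_\alpha^{*n}$. By Chebyshev's inequality,
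\[
1\ge\phi_{r,n}(T_\alpha^n)=\int h_{r,n}\,d\mu_\alpha^{*n}\ge1-4m_r^{2n}/M_r,
\]
which gives (a).

Every operator on $L^1$ is a linear combination of positive ones, so for (b) and (c) we may assume that all $A_i\ge0$. The operators $A_i^{(s)}=1_{\{A_i1\le s\}}A_i$ are bounded on $L^1$ and on $L^\infty$, hence on $L^2$. They increase strongly to $A_i$ as $s\to\infty$. For the corresponding products, \eqref{pos} gives
\[
0\le\phi_{r,n}(W-W^{(s)})\le\|(W-W^{(s)})1\|_1\to0
\]
uniformly in $r$. We may therefore also assume that all $A_i$ are bounded on $L^2$. Let $C$ be the product of their norms on $L^2$.

Let $E_r$ be the conditional expectation onto the coordinates in $B_1\cup\cdots\cup B_{r-1}$, which has rank $d_r$. The Walsh expansion shows that $T_{\alpha_i}(I-E_r)$ has norm at most $1/\bar m$ on $L^2$. Replace each $T_{\alpha_i}$ in $W$ by $T_{\alpha_i}(I-E_r)$. On $L^2$ the resulting operator $W'$ has norm at most $C\bar m^{-N}$, while $W-W'$ has rank at most $Nd_r$ and norm at most $2C$.

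The Walsh coefficients of $\xi_r^2$ are non-negative, have sum $1$, and do not exceed $1/M_r$. Thus $C_{\xi_r^2}$ has trace norm $1$ and operator norm at most $1/M_r$ on $L^2$. By \eqref{pos},
\[
0\le\phi_{r,n}(W)\le4Cm_r^{2n}\big(2Nm_r^{-r}+\bar m^{-N}\big).
\]
This proves (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The spaces $L^p(0,1)$ and $C(\omega^\omega)$ are isomorphic to their squares. By Lemma \ref{criterion} and Propositions \ref{Lp}--\ref{L1} we can therefore write $X\approx Y\oplus Y\oplus Z$, where $\cL(Y)$ has $2^{\fc}$ closed ideals $\cI_\lambda$ with distinct closed powers. For $1<p<2$ we take the dual of the reflexive space from Proposition \ref{Lp}, and transfer the ideals by the anti-isomorphism $S\mapsto S^*$.

Proposition \ref{lift} gives strict chains $(\cM_n^\lambda)$ that satisfy (i). The ideals $\langle\cM^\lambda_n\rangle=\cM_0^\lambda$ are distinct for distinct $\lambda$, since $P\cM_0^\lambda P=\cI_\lambda$.

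Each $\cM_n^\lambda$ contains a non-zero ideal of $\cL(X)$, and hence all finite-rank operators. By Chernoff's theorem \cite[Corollary 3.2]{Ch73}, an isomorphism between two such subalgebras has the form $S\mapsto U^{-1}SU$ with $U\in\cL(X)$ invertible. This map fixes every ideal of $\cL(X)$ and preserves each class $\SI_j(\cL(X))$. Thus, if $\cM_n^\lambda$ and $\cM_k^\mu$ are isomorphic, then $\lambda=\mu$ and $n=k$.
\end{proof}

\begin{corollary}\label{dichotomy}
Let $X$ be a separable infinite-dimensional space of the form $L^p(\mu)$, where $1\le p<\infty$, or $C(K)$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $X\approx\ell^p$ or $X\approx c_0$, and for every $n$ the only closed $n$-subideals of $\cL(X)$ are $\{0\}$, $\cK(X)$ and $\cL(X)$.
\item[(ii)] $\cL(X)$ has exactly $2^{\fc}$ strict chains and exactly $2^{\fc}$ closed ideals. For every $n$ there are exactly $2^{\fc}$ isomorphism types in $\SI_{n+1}(\cL(X))\setminus\SI_n(\cL(X))$.
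\end{enumerate}
\end{corollary}

\begin{proof}
For $\ell^p$ and $c_0$ use Corollary \ref{finite} with $k=1$ and the classical description of the closed ideals. Any other $L^p(\mu)$ is isomorphic to $L^p(0,1)$ with $p\ne2$. Any other $C(K)$ has a complemented copy of $C(\omega^\omega)$, by the theorems of Milutin and Bessaga--Pe\l czy\'nski, see \cite[Chapter 4]{AK06} and \cite{BP60}. Hence Theorem \ref{main} applies. The upper bounds hold because $\cL(X)$ has cardinality $\fc$.
\end{proof}

\section{Strict chains of Dunford--Pettis and compact operators}\label{special}

Let $\cD$ be the closed ideal of Dunford--Pettis operators on $L^1(\T)$, where $\T=\mathbb R/\mathbb Z$. These are the operators that map weakly compact sets to norm compact sets. Nasseri \cite{N26} proved that $\cD^{[2]}\ne\cD$ by means of an independent set, and the question about the higher powers is raised in \cite[Section 8]{N26}. We use the same set, together with a new argument along a Markov chain. The following facts are needed.

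\smallskip
(1) There is a compact set $P\subset\T$, linearly independent over $\mathbb Z$, which carries a probability measure $\mu$ with $\widehat\mu\in c_0(\mathbb Z)$. The convolution operator $C_\mu$ belongs to $\cD$. The sumsets $jP=P+\cdots+P$ have Haar measure zero. See \cite[Sections 2, 3 and 5]{N26}, where the existence of $P$ is credited to Varopoulos.

(2) Each member of $\cD$ is a linear combination of positive members of $\cD$, by Bourgain \cite{B80}.

(3) Each $W\in\cL(L^1(\T))$ has a finite measure $\Gamma_W$ on $\T^2$ with $\int gWf=\int f(x)g(y)\,d\Gamma_W(x,y)$ for continuous $f,g$. The map $W\mapsto\Gamma_W$ is bounded, linear and positive, cf.\ \cite[Section 4]{N26}.

\begin{theorem}\label{DP}
We have $\cD^{[n+1]}\varsubsetneq\cD^{[n]}$ for all $n\in\N$. Consequently $\cL(L^1)$ has a strict chain with $\cM_0=\cD$.
\end{theorem}

\begin{proof}
The bounded functional $\phi(W)=\Gamma_W\{(x,y):y-x\in nP\}$ satisfies $\phi(C_\mu^n)=1$. By (2) it suffices to show that $\phi(D_{n+1}\cdots D_1)=0$ for positive contractions $D_k\in\cD$. After adding a positive rank-one operator to each $D_k$, we may assume that these operators preserve integrals.

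Let $X_0,\ldots,X_{n+1}$ be the Markov chain in $\T$ for which $X_0$ is uniformly distributed and the $k$th transition is obtained by disintegrating $\Gamma_{D_k}$. Then $X_k$ has density $\rho_k=D_k\cdots D_11$, and we must show that the event
\[
E=\{X_{n+1}-X_0\in nP\}
\]
has probability zero. Put $\cF_k=\sigma(X_0,\ldots,X_k)$ and $\cG_k=\sigma(X_k,\ldots,X_{n+1})$.

\smallskip
\emph{Claim 1.} Let $f$ and $g$ be $\T$-valued random variables, measurable with respect to $\cF_k$ and $\cG_{k+1}$ respectively. If $C$ is the countable set of atoms of the law of $f$, then $\mathbb P(f=g,\ f\notin C)=0$.

The conditional expectation $R:L^\infty(\cF_k)\to L^1(\cG_{k+1})$ is compact. In fact, if $|h|\le1$, then $Rh=(D_{k+1}u/\rho_{k+1})(X_{k+1})$, where $u$ is the density of the measure $B\mapsto\E[h1_B(X_k)]$. Here $|u|\le\rho_k$, and order intervals of $L^1$ are weakly compact.

Put $h_j=1_{\{f\notin C\}}e^{2\pi ijf}$. For $v\in L^\infty(\cG_{k+1})$, the numbers $\E[vRh_j]=\E[vh_j]$ are Fourier coefficients of an atomless measure. By Wiener's lemma their moduli tend to $0$ in Ces\`aro mean. The relatively compact set $\{Rh_j\}$ is normed, up to any given error, by finitely many such $v$. Hence $\|Rh_j\|_1\to0$ in Ces\`aro mean, and
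\[
\mathbb P(f=g,\ f\notin C)=\lim_{J\to\infty}\frac1J\sum_{j=1}^J\E[e^{-2\pi ijg}Rh_j]=0.
\]

\smallskip
Choose Borel maps $\tau_1,\ldots,\tau_n:\T\to P$ with $\sum_i\tau_i(z)=z$ for $z\in nP$, and put $F_i=\tau_i(X_{n+1}-X_0)$. Let $A_k$ be the random set of all atoms of the conditional laws of $F_1,\ldots,F_n$ given $\cF_0,\ldots,\cF_k$. Let $B_k$ be the set of atoms of their conditional laws given $\cG_k$. The atoms of a probability kernel can be enumerated measurably. So $A_k$ is covered by a sequence of $\cF_k$-measurable variables, and $B_k$ by a sequence of $\cG_k$-measurable variables.

\smallskip
\emph{Claim 2.} Almost surely on $E$, we have $F_i\in A_k\cup B_k$ for all $i$ and $k$.

Conditionally on $X_k$, the pair $(X_0,X_{n+1})$ has a product law $\alpha\otimes\beta$. Its conditional law given $\cF_k$ is $\delta_{X_0}\otimes\beta$, and given $\cG_k$ it is $\alpha\otimes\delta_{X_{n+1}}$. Let $\Delta=\{(x,y):y-x\in nP\}$.

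For $\alpha\otimes\beta$-almost every $(x,y)\in\Delta$, the pairs $(x',y')$ such that $(x,y')$, $(x',y)$ and $(x',y')$ lie in $\Delta$ form a set of positive measure. Indeed, let $a$ be the measure of the exceptional set. By the Cauchy--Schwarz inequality, the quadruples with all four corners in that set have measure at least $a^4$. By Fubini's theorem they have measure zero, so $a=0$.

For each such pair $(x',y')$ we have
\[
(y-x)+(y'-x')=(y'-x)+(y-x').
\]
As $P$ is independent, $\tau_i(y-x)$ equals $\tau_j(y'-x)$ or $\tau_j(y-x')$ for some $j$. One of these $2n$ alternatives holds on a set of positive measure. Thus $\tau_i(y-x)$ is an atom of the law of some $\tau_j(\cdot-x)$ under $\beta$, or of some $\tau_j(y-\cdot)$ under $\alpha$. This proves Claim 2.

\smallskip
The $n+2$ sets $S_k=\{i:F_i\in A_k\}$, $0\le k\le n+1$, form an increasing sequence of subsets of $\{1,\ldots,n\}$. Hence $S_k=S_{k+1}$ for some random $k\le n$. Almost surely on $E$, Claim 2 then gives $F_i\in B_{k+1}$ for $i\notin S_k$, and
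\[
X_0+\sum_{i\in S_k}F_i=X_{n+1}-\sum_{i\notin S_k}F_i.
\]
Up to a null set, $E$ is therefore covered by countably many events
\[
\{f=g,\ f-X_0\in jP\},\qquad0\le j\le n,
\]
where $f$ and $g$ are as in Claim 1 and $0P=\{0\}$. On such an event, $X_0\in C-jP$ almost surely. This set has Haar measure zero, so $\mathbb P(E)=0$.

The last assertion follows from Proposition \ref{lift}, since $L^1\approx L^1\oplus L^1$.
\end{proof}

We turn to compact operators, where the approximation property has to fail. As in \cite[Theorem 4.12]{TW25}, the underlying source is Davie's construction. We use its matrix form \cite[Theorem 2.d.3]{LT77}: there is an infinite matrix $(a_{ij})$ with finitely supported rows, square zero and non-zero trace, such that $\sum_i(\max_j|a_{ij}|)^s<\infty$ for every $s>2/3$. For real scalars, make the trace real and replace the entries by real $2\times2$ blocks. After a permutation of the indices we may assume that
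\begin{equation}\label{decay}
\max_j|a_{ij}|=O(i^{-\gamma})\qquad\text{for every }\gamma<3/2.
\end{equation}

We also use two standard results. By Lewis \cite{Le78}, a $k$-dimensional subspace of $\ell^q$ is the range of a projection of norm at most $k^{|1/2-1/q|}$. By Terzio\u glu \cite{Te71}, every compact operator factors through a closed subspace of $c_0$.

\begin{theorem}\label{compact}
There is a closed subspace $Z\subset c_0$ for which $\cL(Z)$ has a strict chain contained in $\cK(Z)$.
\end{theorem}

\begin{proof}
Choose numbers $q_r$ and $\theta_{r,j}$, for $r\in\N$ and $0\le j\le r$, such that
\[
0<1/q_r<\theta_{r,0}<\cdots<\theta_{r,r}<1/q_{r+1}<1/2.
\]
Let $E_{r,j}$ be the closed span of the rows $a_i=(a_{ik})_k$ in the weighted $\ell^{q_r}$-space with norm $\|(k^{-\theta_{r,j}}x_k)_k\|_{q_r}$. In this space $\|a_i\|=O(i^{-\gamma})$ for all $\gamma<3/2$, by \eqref{decay}. The coordinate functionals satisfy $\|e_i^*\|\le i^{\theta_{r,j}}$.

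Let $E$ be the $\ell^2$-sum of all $E_{r,j}$. Let $S_r\in\cL(E)$ act as the inclusion $E_{r,j}\to E_{r,j+1}$ for $j<r$, and as zero on the other summands. Given $n$, there is $\varepsilon>0$ with the following property: for $r\le n$ and $k\in\N$, the contraction $S_r$ has norm at most $k^{-\varepsilon}$ on a closed subspace of codimension at most $nk$. Indeed, require the first $k$ coordinates to vanish in $E_{r,0},\ldots,E_{r,r-1}$. In particular, $S=\sum_r2^{-r}S_r$ is compact.

Fix $n$, regard $a_i\in E_{n,0}\subset E$ and $e_i^*\in E_{n,n}^*\subset E^*$, and put
\[
\phi(A)=\sum_i\langle e_i^*,Aa_i\rangle,\qquad A\in\cL(E).
\]
This is a bounded functional, since
\begin{equation}\label{tail}
\sum_{i>k}\|e_i^*\|\|a_i\|=O(k^{-\eta})\qquad\text{for every }\eta<1/2-\theta_{n,n}.
\end{equation}
We have $\phi(S^n)=2^{-n^2}\sum_ia_{ii}\ne0$. Because the matrix has square zero, the bounded map $y\mapsto\sum_ie_i^*(y)a_i$ vanishes on the rows in $E_{n,n}$, and hence on $E$. So $\phi$ vanishes on all finite-rank operators.

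Suppose that $A=VU$ factors through $E_{r,j}$, where $r>n$. Let $\Pi_k$ be a projection of $E_{r,j}$ onto $\spn\{Ua_1,\ldots,Ua_k\}$ of norm at most $k^{1/2-1/q_r}$. By \eqref{tail},
\[
\phi(A)=\phi(V(I-\Pi_k)U)=O(k^{1/2-1/q_r-\eta}).
\]
Since $1/q_r>\theta_{n,n}$, we may take $\eta>1/2-1/q_r$, and hence $\phi(A)=0$. Thus $\phi$ vanishes on $\langle S_r\rangle$ for $r>n$.

Choose $N>1/\varepsilon$, and consider a product $A_0S_{r_1}A_1\cdots S_{r_N}A_N$ in which all $r_i\le n$. It has norm $O(k^{-N\varepsilon})$ on a closed subspace of codimension at most $Nnk$. This subspace is the range of a projection of norm at most $Nnk+2$. So the product is a norm limit of finite-rank operators, and $\phi$ vanishes on it. By expanding $S=\sum_r2^{-r}S_r$ we conclude that
\begin{equation}\label{notin}
\text{for every $n$ there is $N$ with }S^n\notin\langle S\rangle^{[N]}.
\end{equation}

Now factor $S=VU$, where $U:E\to Y$, $V:Y\to E$ and $Y\subset c_0$ is a closed subspace. Let $R=USV\in\cK(Y)$ and $\cI=\langle R\rangle$. Then
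\[
VR^nU=S^{2n+1}\qquad\text{and}\qquad V\cI^{[N]}U\subset\langle S\rangle^{[N]}.
\]
By \eqref{notin}, for each $n$ there is $N$ with $R^n\notin\cI^{[N]}$. Hence the closed powers of $\cI$ are all distinct. Apply Proposition \ref{lift} to $Z=Y\oplus Y\subset c_0$.
\end{proof}

\section{Concluding remarks}\label{conclude}

Let $[\cM]$ denote the ideal generated algebraically by $\cM$. By \cite[Proposition 5.1]{TW25}, $[\cM]^3\subset\cM$ for closed $2$-subideals, and it is asked there whether this can fail for a closed $3$-subideal of some $\cL(X)$. It can, and the case $n=3$ below shows that even $[\cM]^6\subset\cM$ may fail.

\begin{theorem}\label{andru}
Let $n\ge2$. Every closed $n$-subideal $\cM$ of a Banach algebra satisfies $[\cM]^{2^n-1}\subset\cM$. There are a finite direct sum $X$ of $\ell^p$-spaces and $\cM\in\SI_n(\cL(X))$ such that $[\cM]^{2^n-2}\not\subset\cM$.
\end{theorem}

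\begin{proof}
The first assertion follows from Lemma \ref{basic}.(ii). Put $k=2^n-2$, choose $\infty>p_1>\cdots>p_{k+1}\ge1$, and let
\[
X=\bigoplus_{a=1}^{2k+2}E_a,\qquad E_{2j-1}=E_{2j}=\ell^{p_j}.
\]
We write $T_{ab}:E_b\to E_a$ for the matrix entries of $T\in\cL(X)$. Define relations on $\{1,\ldots,2k+2\}$ by
\begin{gather*}
R_0=\{(a,b):\lceil a/2\rceil\le\lceil b/2\rceil\},\qquad D=\{(2j,2j+1):1\le j\le k\},\\
R_{i+1}=D\cup R_iD\cup DR_i\cup R_iDR_i.
\end{gather*}
Here $RR'$ consists of the pairs $(a,c)$ such that $(a,b)\in R$ and $(b,c)\in R'$ for some $b$. By induction, each $R_i$ is transitive, $R_{i+1}\subset R_i$, and $R_iR_{i+1}\cup R_{i+1}R_i\subset R_{i+1}$. Hence, if
\[
\cJ_i=\{T\in\cL(X):T_{ab}\text{ is compact for }(a,b)\notin R_i\},
\]
then $\cJ_{i+1}$ is a closed ideal of $\cJ_i$. Pitt's theorem gives $\cJ_0=\cL(X)$, so $\cM=\cJ_n$ is a closed $n$-subideal.

We claim that $b-a\ge2^{i+1}-1$ whenever $(a,b)\in R_i$ with $a$ odd and $b$ even. This is clear for $i=0$. By parity, such a pair in $R_{i+1}$ belongs to $R_iDR_i$. Then $(a,2j)$ and $(2j+1,b)$ lie in $R_i$ for some $j$, and $b-a\ge2(2^{i+1}-1)+1$, which proves the claim.

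Since $2k+1=2^{n+1}-3$, we get $(1,2k+2)\notin R_n$. Thus the non-compact inclusion $E_{2k+2}\to E_1$, viewed as an operator on $X$, does not belong to $\cM$. It is the product of the inclusions $E_{a+1}\to E_a$, and the $k$ factors with $a$ even lie in $\cM$. So it belongs to $[\cM]^k$.
\end{proof}

\begin{remark}
The equality $\delta=\pi$ in Theorem \ref{depth} can fail if $X$ is not a square. For the Tarbard space $X_{2d+1}$ with $d\ge2$, the description of the closed ideals in \cite[Section 2]{TW25} gives $\pi(\cL(X_{2d+1}))=2d+1$. On the other hand, $\delta(\cL(X_{2d+1}))=d$ by \cite[Theorem 5.4]{TW25}.
\end{remark}

We have not determined the optimal form of the general upper bound in Theorem \ref{depth}.

\medskip
\noindent\textbf{Problem}. Is $\pi(\cA)\le2\delta(\cA)+1$ for every Banach algebra $\cA$?

\end{document}
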